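# Segregation in the Continuum Falicov-Kimball Model for Arbitrary Repulsion and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the continuum Falicov-Kimball model, previously solved on the line with impenetrable barriers, at low positive temperature. We allow any dimension and a finite range repulsion of any strength, including point interactions on the line. The pressure is shown to equal the larger of the pressures of the two pure components up to an exponentially small error, and the $f$ electrons are shown to cluster. In two or more dimensions we prove that the clustering is a first order phase transition at which both densities jump, however weak the repulsion. When the $f$ electrons have a small hard core, the ground state pressure is found exactly in terms of the densest sphere packing.

## 1 Introduction

Falicov and Kimball [1] introduced their model to describe metal-insulator transitions. It couples mobile $d$ electrons to immobile $f$ electrons, and on a lattice its Hamiltonian reads

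$$\mathcal H=-\sum_{\langle ij\rangle}(d_i^\dagger d_j+d_j^\dagger d_i)+U\sum_i d_i^\dagger d_i\,f_i^\dagger f_i . \tag{1.1}$$

The $f$ occupation numbers are conserved and can be treated as classical variables. The basic question is how the $d$ electrons cause them to be arranged.

In [2] checkerboard order was proved at half filling for every $U\ne0$. In [3] the attractive chain was studied, together with a continuum version with hard cores. In [4] the weakly coupled chain was found to favour periodic arrangements and their mixtures.

For large repulsion away from half filling the two species separate instead. This was proved for the ground state in one dimension in [5] and in all dimensions in [6]. In [6] a first order transition at positive temperature was conjectured. It was also pointed out there that the central estimate, a lower bound on the energy in terms of the size of the boundary, fails in the continuum.

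In [7] Bursill solved the continuum model on the line with $U=\infty$. The barriers then cut the line into independent wells, and the partition function is a convolution. He found that the $f$ electrons cluster in the ground state, and he examined the effect of a hard core between them. The convolution structure is lost when $U$ is finite or the dimension exceeds one.

Phase transitions in continuum systems are known in certain special settings. In [8] Ruelle proved demixing for the Widom-Rowlinson mixture using the symmetry between its components, and in [9] this was extended to quantum particles with Boltzmann statistics. In [10] and [11] contour methods were applied without symmetry to classical particles with Kac interactions and with finite range saturating interactions. None of these results covers the present model. It has no such symmetry, and the Fermi sea induces oscillating many-body forces whose range diverges at low temperature.

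In this paper we treat the continuum model in any dimension and at any repulsive coupling. We determine the thermodynamic potential up to an exponentially small error in section 2, and extend the clustering found in [7] to positive temperature in section 3. Our main result, in section 4, is a first order transition in two or more dimensions. In section 5 we include a hard core. These results rest on a continuum replacement for the estimate of [6], which has no threshold in the coupling. It is derived in appendix A.

## 2 Continuum Model and Thermodynamic Potential for Arbitrary Repulsion

We write $\nu$ for the dimension. If the $f$ electrons occupy a set of points $\omega$, a $d$ electron in a region $\Lambda$ has the Hamiltonian

$$H_{\Lambda,\omega}=-\nabla^2+\sum_{y\in\omega}u(x-y). \tag{2.1}$$

Its form domain consists of the functions in $H^1(\mathbb R^\nu)$ which vanish outside $\Lambda$ and have finite potential energy. We allow two kinds of interaction.

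**(a)** The dimension is arbitrary and $u$ is measurable with values in $[0,\infty]$. It vanishes for $|x|>r$ and satisfies $u\ge u_0$ for $|x|\le\rho$, for some $r,\rho,u_0>0$.

**(b)** The dimension is one and $u=U\delta$ with $0<U\le\infty$.

Up to the unit of length, the model solved in [7] is (b) with $U=\infty$.

At fugacity $z=e^{\beta\mu}$ the partition function $W_\Lambda(\omega)$ of the $d$ electrons is given by

$$\log W_\Lambda(\omega)=\operatorname{Tr}F(H_{\Lambda,\omega}),\qquad F(E)=\log(1+ze^{-\beta E}). \tag{2.2}$$

Giving the $f$ electrons an activity $\lambda$, we define for a cube $\Lambda$ of volume $V$

$$\mathcal Q_\Lambda=\int\mathcal D\omega\,W_\Lambda(\omega),\qquad \int\mathcal D\omega=\sum_{M\geq0}\frac{\lambda^M}{M!}\int_{\Lambda^M}dy_1\cdots dy_M,\qquad \chi=\lim_{V\to\infty}\frac{\log\mathcal Q_\Lambda}{V}. \tag{2.3}$$

The limit exists because, by Dirichlet bracketing, $\mathcal Q$ is supermultiplicative over cubes separated by the range of $u$. It is convex in $(\mu,\log\lambda)$. The pressure is $\chi/\beta$, and the $f$ and $d$ densities are $m=\lambda\,\partial\chi/\partial\lambda$ and $n=z\,\partial\chi/\partial z$.

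For free $d$ electrons, the thermodynamic potential and the ground state pressure at Fermi level $s$ are

$$\chi_{\rm F}=\int F(k^2)\frac{dk}{(2\pi)^\nu},\qquad p(s)=\int(s-k^2)_+\frac{dk}{(2\pi)^\nu}, \tag{2.4}$$

so that $\chi_{\rm F}\sim\beta p(\mu)$ as $\beta\to\infty$.

Throughout, $\mu$ lies in a fixed compact subinterval of $(0,\infty)$, and $J\subset(0,\infty)$ is a compact interval containing that one in its interior. The positive constants $c,C$ depend only on these intervals, $\nu$ and $u$, and may change from line to line. We take $\beta$ sufficiently large in terms of the same data, and absorb powers of $\beta$ into $e^{-c\beta}$. Terms $o(V)$ refer to fixed $\beta$ and are uniform in $\omega$.

We shall show that, in both cases and for every $\lambda>0$,

$$0\le\chi-\max(\chi_{\rm F},\lambda)\le e^{-c\beta}. \tag{2.5}$$

We divide space into half-open cubic *cells* of side $\epsilon$. A cell is *full* if it holds at least $K$ of the $f$ electrons, and $A$ denotes the union of the full cells. Two cells *touch* if their closures meet, and connectedness is understood in this sense. A *defect* is a cell which is not full and which either contains an $f$ electron or touches a full cell. A connected set of cells without defects is therefore entirely full or entirely empty.

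Let $\Lambda$ be any finite union of cells, an interval in case (b). In appendix A we show that $\epsilon$, $K$ and a length $\ell_0$ can be chosen, independently of $\beta$, $\Lambda$ and $\omega$, so that

$$\operatorname{Tr}(H_{\Lambda,\omega}-s)_-\le p(s)\,|\Lambda\setminus A|-cD_\Lambda,\qquad s\in J. \tag{2.6}$$

Here $t_-=\max(-t,0)$, and $D_\Lambda$ counts the defects at distance at least $\ell_0$ from the complement of $\Lambda$. For all $s$ we also have Berezin's bound $\operatorname{Tr}(H_{\Lambda,\omega}-s)_-\le p(s)|\Lambda|$ [12].

Now $F(E)=\int(s-E)_+F''(s)\,ds$, where $F''(s)=\beta^2/[4\cosh^2(\beta(s-\mu)/2)]$. Moreover

$$\int pF''\,ds=\chi_{\rm F},\qquad \int_JF''\,ds\ge\frac\beta2,\qquad \int_{\mathbb R\setminus J}pF''\,ds\le e^{-c\beta}.$$

Using (2.6) on $J$ and Berezin's bound elsewhere, we obtain

$$\log W_\Lambda(\omega)\le\chi_{\rm F}|\Lambda\setminus A|-\kappa D_\Lambda+e^{-c\beta}|\Lambda\cap A|, \tag{2.7}$$

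where $\kappa$ is a fixed positive multiple of $\beta$.

We next integrate over the $f$ electrons in a connected set of $\mathcal N$ cells, with $\lambda\le2\chi_{\rm F}$. Let $D$ be the number of defects in the set. A full cell has weight at most $e^{\lambda\epsilon^\nu}$, an empty cell has weight 1, and any other cell has weight at most $C\beta^K$.

Once the positions of $D\ge1$ defects are given, the status of every cell is determined by that of the defects and of the cells touching them. This leaves at most $C^D$ possibilities. For $D=0$ there are two. Hence

$$\int\mathcal D\omega\,e^{-\lambda|A|-\kappa D/2}\le2\sum_D\binom{\mathcal N}{D}\left(C\beta^Ke^{-\kappa/2}\right)^D\le2(1+e^{-\kappa/4})^{\mathcal N}. \tag{2.8}$$

In a cube made of cells we have $D-D_\Lambda=o(V)$, so (2.7) and (2.8) give

$$\int\mathcal D\omega\,W_\Lambda(\omega)\,e^{(\chi_{\rm F}-\lambda)|A|+\kappa D/2}\le\exp\left[(\chi_{\rm F}+e^{-c\beta})V+o(V)\right]. \tag{2.9}$$

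This proves the upper bound in (2.5) at $\lambda=\chi_{\rm F}$. It follows for smaller $\lambda$ because $\chi$ increases with $\lambda$. It follows for larger $\lambda$ because $\chi-\lambda$ decreases: $e^{-\lambda V}\mathcal Q_\Lambda$ is the Poisson average of $W_\Lambda$, which decreases when points are added. Finally, the term $M=0$ gives $\chi\ge\chi_{\rm F}$, and $W_\Lambda\ge1$ gives $\chi\ge\lambda$. This establishes (2.5).

## 3 Ground State Energy and Clustering at Low Temperature

As in [7], we now fix the number $M$ of $f$ electrons, with $M/V\to m$ and $0<m<\chi_{\rm F}$. The partition function $\mathcal Q_{\Lambda,M}$ is the coefficient of $\lambda^M$ in $\mathcal Q_\Lambda$, so it is at most $\lambda^{-M}\mathcal Q_\Lambda$. We use this with $\lambda=\chi_{\rm F}$.

For a lower bound we confine the $f$ electrons to a slab of volume $M/\chi_{\rm F}$, and the $d$ electrons to the region beyond its reach. With Stirling's formula, the two bounds give

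$$o(1)\le\frac{\log\mathcal Q_{\Lambda,M}}V-(\chi_{\rm F}-m\log\chi_{\rm F})\le e^{-c\beta}+o(1). \tag{3.1}$$

Dividing by $\beta$ and letting $\beta\to\infty$, we find the ground state pressure and the energy per $d$ electron,

$$p_{\rm G}=p(\mu),\qquad \varepsilon_{\rm G}=\mu-\frac{p(\mu)}{p'(\mu)}=\frac{\nu\mu}{\nu+2}. \tag{3.2}$$

These are the free values, as found in [7] for $\nu=1$ and $U=\infty$.

The same estimates describe the typical configuration at positive temperature. We put $\lambda=(1+t)\chi_{\rm F}$ in (2.9), with $|t|\le1/2$, keep only the term with $M$ particles, and divide by the lower bound in (3.1). Since $t-\log(1+t)\le t^2$, the thermal average satisfies

$$\left\langle e^{t(M-\chi_{\rm F}|A|)+\kappa D/2}\right\rangle\le\exp\left[(mt^2+e^{-c\beta})V+o(V)\right]. \tag{3.3}$$

We apply Markov's inequality with $t=0$ and $t=\pm e^{-c\beta/2}$. After reducing $c$ we find that, with probability tending to one as $V\to\infty$,

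$$\frac DV\le e^{-c\beta},\qquad\left|\frac{|A|}V-\frac m{\chi_{\rm F}}\right|\le e^{-c\beta}. \tag{3.4}$$

Thus, at fixed $m$, all but an exponentially small fraction of the $f$ electrons lie in $A$. This region takes up a fraction of about $m/\chi_{\rm F}$ of the volume, and its ratio of surface to volume is exponentially small.

## 4 First Order Transition in Two or More Dimensions

In this section $\nu\ge2$ and $u$ is of class (a). We prove that for every sufficiently large $\beta$ there is an activity $\lambda_c$ at which $\chi$ is not differentiable. The left and right values $m_-$ and $m_+$ of $\lambda\,\partial\chi/\partial\lambda$ at $\lambda_c$ satisfy

$$|\lambda_c-\chi_{\rm F}|\le e^{-c\beta},\qquad m_-\le e^{-c\beta},\qquad m_+\ge\chi_{\rm F}-e^{-c\beta}. \tag{4.1}$$

We reduce the model to a contour model, and then follow Zahradník's form of the Pirogov-Sinai argument [13, 14].

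We group the cells into cubic *blocks* of side $R$, the least multiple of $\epsilon$ exceeding $\beta^2$. The number of blocks in a set $X$ is written $\#X$, and $\partial X$ consists of the blocks of $X$ which touch its complement. Let $N(x)$ consist of the block $x$ and the blocks touching it.

A block has *type* $-$ if all its cells are empty and type $+$ if all are full. It is *correct* if all blocks of $N(x)$ have one and the same type, and *incorrect* otherwise.

In appendix B we derive, for cubes made of blocks, the representation

$$\log W_\Lambda(\omega)=\sum_{x\in\Lambda}\phi_x(\omega)+\sum_{Y\subset\Lambda}\Psi_Y(\omega)-bV+o(V). \tag{4.2}$$

The constant $b$ depends on neither $\omega$ nor $\lambda$. The other terms are covariant under block translations and have the following properties.

- The function $\phi_x$ depends only on the $f$ electrons in $N(x)$, and $0\le\phi_x\le C\beta R^\nu$. It equals $\chi_{\rm F}R^\nu$ on a correct block of type $-$ and vanishes on a correct block of type $+$.
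- The sets $Y$ are connected sets of blocks. The function $\Psi_Y$ depends only on the $f$ electrons in $Y$, and $0\le\Psi_Y\le e^{-c\beta\#Y}$.

We expand $\prod_Ye^{\Psi_Y}=\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}(e^{\Psi_Y}-1)$, in which every term is nonnegative. Given $\omega$ and $\mathcal Y$, let $S$ be the union of the members of $\mathcal Y$ and of the sets $N(x)$ with $x$ incorrect. We define a label $\sigma_x$ to be $0$ on $S$ and to be the type of $x$ elsewhere. The labels $+$ and $-$ never touch. A *contour* $\gamma$ is a connected component $\bar\gamma$ of $S$, together with the labels of the blocks touching it.

At fixed $\sigma$, the integral over $\omega$ and the sum over $\mathcal Y$ factorise. A block outside $S$ contributes

$$a_-=e^{\chi_{\rm F}R^\nu}\qquad\text{or}\qquad a_+=\Big[\sum_{k\ge K}\frac{(\lambda\epsilon^\nu)^k}{k!}\Big]^{(R/\epsilon)^\nu}, \tag{4.3}$$

according to its label. A contour contributes a weight $\xi(\gamma)$. This is the integral and sum, within $\bar\gamma$, of $\exp(\sum_{x\in\bar\gamma}\phi_x)\prod_{Y\in\mathcal Y}(e^{\Psi_Y}-1)$, subject to two conditions. Each block of $\bar\gamma$ touching an outside block must have the type given by that block's label, and the above construction of $S$ must produce exactly $\bar\gamma$.

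We restrict $\lambda$ to the window $|\lambda-\chi_{\rm F}|\le R^{-\nu}$. There $\log(a_+/a_-)=(\lambda-\chi_{\rm F})R^\nu+O(e^{-c\beta})$, and in appendix C we prove that

$$0\le\xi(\gamma)\le(a_-e^{-\tau})^{\#\bar\gamma},\qquad\tau=c\beta. \tag{4.4}$$

Let $\Lambda$ be a finite set of blocks with connected complement, and let $q=\pm$. We define $Z_q(\Lambda)$ to be the total weight in $\Lambda$ of the labellings equal to $q$ on $\partial\Lambda$ and outside $\Lambda$. For a cube, undoing the expansion gives

$$Z_q(\Lambda)=\int_q\mathcal D\omega\,\exp\Big(\sum_{x\in\Lambda}\phi_x+\sum_{Y\subset\Lambda\setminus\partial\Lambda}\Psi_Y\Big), \tag{4.5}$$

where the subscript means that the exterior and the three outermost layers of blocks have type $q$. These layers change the logarithm by $o(V)$. By (4.2), then, $V^{-1}\log Z_q\to\chi+b$ for both $q$ and every $\lambda>0$.

We now use the assumption $\nu\ge2$. If $X$ is a finite connected set of blocks then, within each component of its complement, the blocks touching $X$ form a connected set [14, 15]. A contour therefore has a single label $q$ on its exterior, and a single label $q(I)$ on each bounded component $I$ of its complement. We put

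$$w_q(\gamma)=\xi(\gamma)\,a_q^{-\#\bar\gamma}\prod_I\frac{Z_{q(I)}(I)}{Z_q(I)}. \tag{4.6}$$

We sum first over the external contours, that is, those not enclosed by another, and iterate in their interiors as in [14, chapter 7]. This gives $Z_q(\Lambda)=a_q^{\#\Lambda}\,\Xi_q(\Lambda)$. Here $\Xi_q$ is the sum of $\prod w_q(\gamma)$ over families of mutually non-touching contours in $\Lambda\setminus\partial\Lambda$ with exterior label $q$. The external contours have the same distribution in the two descriptions.

Let $\hat\Xi_q$ be defined in the same way with the truncated weights $\min(w_q(\gamma),e^{-\tau\#\bar\gamma/2})$. At most $C^k$ contours with $\#\bar\gamma=k$ contain a given block. For large $\tau$ the Kotecký-Preiss cluster expansion [16] therefore converges, and it supplies numbers $\eta_q$ such that

$$0\le\eta_q\le e^{-\tau/4},\qquad\big|\log\hat\Xi_q(\Lambda)-\eta_q\#\Lambda\big|\le\#\partial\Lambda. \tag{4.7}$$

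Each $\eta_q$ is a uniform limit of continuous functions of $\lambda$, and so is continuous. The difference $(\log a_++\eta_+)-(\log a_-+\eta_-)$ has opposite signs at the two ends of the window. It therefore vanishes at some $\lambda_c$, and necessarily $|\lambda_c-\chi_{\rm F}|\le e^{-c\beta}$.

At $\lambda_c$ the truncation has no effect, as we show by induction on the total size of $\bar\gamma$ and its interior. If the claim holds for all smaller contours, then (4.7) applies to both partition functions in each ratio in (4.6). Their volume terms cancel by the choice of $\lambda_c$. Since $\sum_I\#\partial I\le3^\nu\#\bar\gamma$, we obtain

$$w_q(\gamma)\le e^{(-\tau+2+2\cdot3^\nu)\#\bar\gamma}\le e^{-\tau\#\bar\gamma/2},$$

which completes the induction.

A given contour is now external with probability at most $w_q(\gamma)$. If $\sigma_x\ne q$, then $x$ lies in or is enclosed by an external contour, and there are at most $C^k$ candidates of size $k$. At $\lambda_c$, for both boundary conditions and uniformly in the cube, it follows that

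$$\operatorname{Prob}_q(\sigma_x\ne q)\le e^{-\tau/4}. \tag{4.8}$$

It remains to turn (4.8) into bounds on the densities. Let $M_x$ be the number of $f$ electrons in $x$. Given $\sigma$, the cells of a block with $\sigma_x=+$ carry Poisson numbers conditioned to be at least $K$. Hence

$$\langle M_x\rangle_+\ge(1-e^{-\tau/4})\lambda_cR^\nu .$$

For $q=-$, changing the configuration in one unconstrained block changes the exponent in (4.5) by at most $C\beta R^\nu$. Comparison with the Poisson law gives $\langle e^{M_x}\rangle_-\le e^{C\beta R^\nu}$. Since $M_x=0$ when $\sigma_x=-$, the choice $M_0=2C\beta R^\nu$ yields

$$\langle M_x\rangle_-\le M_0e^{-\tau/4}+\langle e^{M_x-M_0}\rangle_-\le e^{-c\beta}.$$

The functions $V^{-1}\log Z_q$ are convex in $\log\lambda$, have derivative $\langle M\rangle_q/V$, and converge to $\chi+b$. Every limit point of these derivatives at $\lambda_c$ lies in $[m_-,m_+]$. This proves (4.1).

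The $d$ electron density jumps as well. Let $(\beta n,m)$ be the slope of any tangent plane to $\chi$ at a point $(\mu,\log\lambda)$ with $|\lambda-\chi_{\rm F}|\le e^{-c\beta}$. We have $0\le m\le\lambda$, because $\chi$ increases and $\chi-\lambda$ decreases. Taking $\mu'=\mu+t$ and $\lambda'=\chi_{\rm F}(\mu')$, we use convexity and (2.5), on a slightly larger interval of chemical potentials, to get

$$\beta nt+m\log(\lambda'/\lambda)\le\chi_{\rm F}(\mu+t)-\chi_{\rm F}(\mu)+2e^{-c\beta}.$$

We expand in $t=\pm e^{-c\beta/2}$ and write $n_{\rm F}=\beta^{-1}\partial\chi_{\rm F}/\partial\mu$ for the free density. After reducing $c$, this gives

$$n=n_{\rm F}\,(1-m/\chi_{\rm F})+O(e^{-c\beta}). \tag{4.9}$$

As $\lambda$ increases through $\lambda_c$, therefore, $n$ falls from $n_{\rm F}$ to zero while $m$ rises from zero to $\chi_{\rm F}$, each up to an exponentially small error. Any fixed $f$ density $m>0$ lies in the coexistence interval $(m_-,m_+)$ once the temperature is low enough.

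## 5 Physical Interpretation and Inclusion of a Hard Core Between $f$ Electrons

The coexisting phases are almost pure ideal gases at equal pressure. To balance the Fermi pressure, the classical gas needs a density of about $\beta p(\mu)$, which diverges at low temperature. Even a very weak repulsion then adds up to a barrier far above the Fermi level. On the lattice the barrier cannot exceed $U$, and the periodic phases of [2, 4] can occur instead.

Class (a) is essentially complete among continuous interactions of finite range. If such a $u$ is nonnegative and not identically zero, it belongs to (a) after a shift of origin, which changes $\log\mathcal Q_\Lambda$ only by a surface term. If $u$ is negative somewhere, $M$ nearly coincident $f$ electrons create a well of fixed width and depth proportional to $M$. Weyl's law then gives $\log W_\Lambda\ge c\beta M^{1+\nu/2}$ for large $M$, and $\mathcal Q_\Lambda$ diverges. Thus for $\nu\ge2$ every nonzero continuous finite range interaction for which the model is stable produces the transition (4.1).

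We now keep the $f$ electrons at least a distance $a$ apart and consider the ground state, in either case (a) or case (b). Let $m_a$ be the greatest density of an $a$-separated set in $\mathbb R^\nu$. We show that there is an $a_0>0$, independent of $m$, such that for $a<a_0$ and $m<m_a$

$$p_{\rm G}\equiv\lim_{V\to\infty}\frac1V\sup_\omega\operatorname{Tr}(H_{\Lambda,\omega}-\mu)_-=\Big(1-\frac m{m_a}\Big)p(\mu). \tag{5.1}$$

Packing the $f$ electrons as densely as possible in a slab shows that the right hand side is a lower bound.

For the upper bound, let $A^a$ be the $a$-neighbourhood of $A$. A standard replacement argument shows that $A$ holds at most $m_a|A^a|$ of the $f$ electrons. Indeed, take a randomly translated periodic packing of density close to $m_a$. Delete its points in a periodic array of disjoint copies of $A^a$, and insert the given points into each copy. The result is $a$-separated, so its mean density cannot exceed $m_a$. Letting the original density tend to $m_a$ gives the claim.

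The remaining $f$ electrons number at most $KD$. For $a\le\min(\epsilon,1)$ we also have $|A^a|\le|A|+CaD+o(V)$ and $1/m_a\le a$. Hence $|A|\ge M/m_a-CaD-o(V)$, and (2.6) gives

$$\operatorname{Tr}(H_{\Lambda,\omega}-\mu)_-\le p(\mu)(V-M/m_a)-(c-Ca)D+o(V). \tag{5.2}$$

This proves (5.1) for small $a$, and shows that ground states have $D=o(V)$. For $\nu=1$ we get $(1-ma)p(\mu)$, which was given in [7] for $U=\infty$ and is now seen to hold for every $U>0$. For $\nu=3$ we have $m_a=\sqrt2/a^3$ by Hales's theorem [17].

## 6 Discussion

The clustering found in [7] depends neither on impenetrable barriers, nor on one dimension, nor on zero temperature. In two or more dimensions it is a first order transition, and (2.5), (4.1) and (4.9) give the pressure, the transition point and the coexisting densities to exponential accuracy.

Our constants are not explicit, and the temperature must be lowered as the repulsion weakens. We have not located the end of the coexistence region, and we claim no transition for $\nu=1$. The hard core has been treated only in the ground state and only when it is small. To include it at low positive temperature for $\nu\geq 2$, one would need control of a hard sphere system near close packing.

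## Appendix

## A A Lower Bound for the Energy

In this appendix we prove (2.6). Its left hand side decreases with $u$, so we may take $u=u_01_{|x|\le\rho}$ in case (a) and $U<\infty$ in case (b). All estimates are uniform for $s\in J$.

Let $h=-\nabla^2-s=h_+-h_-$ on $L^2(\mathbb R^\nu)$. Let $P$ project onto finitely many orthonormal functions $\varphi_j$. Let $0\le\theta\le1$ have bounded support, with $\theta\varphi_j\in H^1$. The Hilbert-Schmidt norm satisfies $\|h_-^{1/2}\theta\|_{\rm HS}^2=p(s)\int\theta^2$, and therefore

$$\sum_j\langle\theta\varphi_j,h\theta\varphi_j\rangle+p(s)\int\theta^2=T,\qquad T\equiv\sum_j\|h_+^{1/2}\theta\varphi_j\|^2+\|h_-^{1/2}\theta(1-P)\|_{\rm HS}^2. \tag{A.1}$$

Taking $\theta=1_\Lambda$ and dropping $T\geq0$ gives Berezin's bound. The idea of retaining such remainders is taken from [6], and related arguments appear in [18, 19].

We claim that there is a length $\ell$ with the following property. Suppose that the balls of radius $\ell$ about the points of a finite set $\omega'$ are disjoint and that $\theta=1$ on them. Then

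$$T+\sum_{y\in\omega'}\mathcal U_y\ge c\,\#\omega',\qquad\mathcal U_y\equiv\sum_j\langle\varphi_j,u(\cdot-y)\varphi_j\rangle. \tag{A.2}$$

Take $\psi\in H^1$ supported in $|x|\le\ell$, and let $\psi_y$ be its translates. Their supports are disjoint and $h_\pm\le-\nabla^2+s$, so $\|h_\pm^{1/2}\sum_yc_y\psi_y\|^2\le C\sum_y|c_y|^2$. By duality, $\sum_y|\langle f,h_\pm^{1/2}\psi_y\rangle|^2\le C\|f\|^2$ for all $f$. The quantities

$$\alpha_y^2=\sum_j|\langle\theta\varphi_j,h_+\psi_y\rangle|^2+\|(1-P)\theta h_-\psi_y\|^2$$

therefore satisfy $\sum_y\alpha_y^2\le CT$. We split $\theta h_-\psi_y$ using $P$ and $1-P$, and put $h_-=h_+-h$ in the first part. This gives

$$\|\theta h_-\psi_y\|\le2\alpha_y+\Big(\sum_j|\langle\varphi_j,h\psi_y\rangle|^2\Big)^{1/2}. \tag{A.3}$$

In case (a) we take $\ell=\rho$ and $\psi$ smooth, nonnegative and nonzero. The last term in (A.3) is then at most $C\mathcal U_y^{1/2}$. The left hand side is at least $\langle\psi,h_-\psi\rangle/\|\psi\|\ge c$, because the Fourier transform of $\psi$ is nonzero at the origin.

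In case (b) we take

$$\psi(x)=\frac{\sin(\sqrt s\,|x|)}{2\sqrt s}\,\zeta(x/\ell),$$

where $\zeta$ is smooth, supported in $(-1,1)$ and equal to 1 near the origin. Then $h\psi=-\delta+e$ with $\|e\|\le C\ell^{-1/2}$. By Bessel's inequality the last term in (A.3) is at most $C\mathcal U_y^{1/2}+\|e\|$.

If $\Pi$ is the projection onto $h<0$, then $h_-\psi=\Pi\delta-\Pi e$ and $\Pi\delta=\sin(\sqrt s\,x)/(\pi x)$. The left hand side of (A.3) is thus at least $\|\Pi\delta\|_{L^2(-1,1)}-\|e\|$. We fix $\ell\geq1$ so large that $3\|e\|\le\|\Pi\delta\|_{L^2(-1,1)}$.

In both cases we have obtained $\alpha_y+\mathcal U_y^{1/2}\ge c$. Squaring and summing proves (A.2).

*Proof of (2.6) in case (a).* We put $\ell_0=3\rho$ and $\sqrt\nu\,\epsilon=\rho/3$, and choose $K$ with $Ku_0\ge(3\pi/2\rho)^2+\max J$. The total potential $v$ is then at least $Ku_0$ within distance $2\rho/3$ of $A$.

Let $\vartheta$ be the function of the distance to $A$ which vanishes up to $\rho/3$, rises linearly to $\pi/2$ at $2\rho/3$, and is constant thereafter. We put $\theta=1_\Lambda\sin\vartheta$. For $\varphi$ in the form domain,

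$$|\nabla\varphi|^2=|\nabla(\varphi\sin\vartheta)|^2+|\nabla(\varphi\cos\vartheta)|^2-|\nabla\vartheta|^2|\varphi|^2,$$

and so

$$\langle\varphi,(H_{\Lambda,\omega}-s)\varphi\rangle\ge\langle\theta\varphi,h\theta\varphi\rangle+\int\left(v-|\nabla\vartheta|^2-s\cos^2\vartheta\right)|\varphi|^2. \tag{A.4}$$

The bracket is nonnegative everywhere, and equals $v$ beyond distance $2\rho/3$ from $A$.

Among the $f$ electrons further than $2\rho$ from $A$ and at least $\ell_0$ from the complement of $\Lambda$, choose a maximal $2\rho$-separated subset $\omega'$. We sum (A.4) over the eigenfunctions below $s$ and apply (A.1) and (A.2). The function $\theta$ vanishes on every cell which is full or touches a full cell. If $D_1$ counts the cells of $\Lambda$ which touch $A$ without being full, we obtain

$$\operatorname{Tr}(H_{\Lambda,\omega}-s)_-\le p(s)\left(|\Lambda\setminus A|-\epsilon^\nu D_1\right)-c\,\#\omega'.$$

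A defect counted by $D_\Lambda$ which is within $2\rho$ of $A$ is within $2\rho$ of a cell counted by $D_1$. Any other such defect contains an $f$ electron, and so is within $2\rho$ of $\omega'$. Thus $D_\Lambda\le C(D_1+\#\omega')$, and (2.6) follows.

*Proof of (2.6) in case (b).* We choose $\epsilon$ so that $4s\epsilon^2\le1$ and $128\,\epsilon p(s)\le s$ on $J$, and take $K\ge1/(U\epsilon)$ and $\ell_0=\epsilon$. On a full cell, with all integrals, sums and suprema restricted to that cell,

$$\sup|\varphi|^2\le2\min_y|\varphi(y)|^2+2\epsilon\int|\varphi'|^2\le2\epsilon\Big(\int|\varphi'|^2+U\sum_y|\varphi(y)|^2\Big).$$

The cell therefore contributes at least $\sup|\varphi|^2/(4\epsilon)$ to the form of $H_{\Lambda,\omega}-s$. This suffices to supply a term $|\varphi|^2/(8\epsilon)$ at each of its endpoints.

It follows that $\operatorname{Tr}(H_{\Lambda,\omega}-s)_-$ is bounded by the sum of the corresponding traces over the maximal runs $I$ of cells which are not full, each run having these Robin terms at its ends.

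A Robin term equals the kinetic energy of a linear continuation of $\varphi$ to zero over a length $8\epsilon$, and the continuation only increases the norm. By the min-max principle, the trace for $I$ is at most the trace $t_I$ for the Dirichlet problem on the enlarged interval, of length $|I|+16\epsilon$, with the $f$ electrons of $I$ retained.

We bound $t_I$ in two ways. For $x\ge1$ with fractional part $\{x\}$, concavity and the trapezium rule give

$$\sum_{k\ge1}(1-k^2/x^2)_+\le\tfrac23x-\tfrac12+\{x\}(1-\{x\})\le\tfrac23x-\tfrac14,$$

and for $x<1$ the sum vanishes. Discarding the $f$ electrons, we therefore find

$$t_I\le\left[p(s)(|I|+16\epsilon)-s/4\right]_+\le p(s)(|I|-\epsilon).$$

Alternatively, let $\omega'$ be a maximal $2\ell$-separated set of $f$ electrons in $I$ at distance at least $\ell$ from its ends. Taking $\theta$ to be the indicator of the enlarged interval, (A.1) and (A.2) give

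$$t_I\le p(s)(|I|+16\epsilon)-c\,\#\omega'.$$

Combining the two bounds with weights $17/18$ and $1/18$ yields $t_I\le p(s)|I|-c(1+\#\omega')$. The run contains at most $C(1+\#\omega')$ defects, so summing over $I$ proves (2.6).

## B A Local Representation for $\log W$

In this appendix we derive (4.2). Let $H$ be any operator (2.1) of class (a), on a union of blocks or on the whole space. Functions of $H$ are extended by zero off the closure of its form domain. We put $g_x(H)=\operatorname{Tr}1_xF(H)1_x$.

The heat kernel of $H$ is dominated by the free one, so $\operatorname{Tr}1_x(1+H)^{-\nu}1_x\le CR^\nu$. For any function $G$ it follows that

$$\big|\operatorname{Tr}1_xG(\sqrt H)1_x\big|\le CR^\nu\sup_k(1+k^2)^\nu|G(k)|. \tag{B.1}$$

In particular $0\le g_x\le C\beta R^\nu$.

We take $G(k)=F(k^2)$ and use the wave equation method of [20]. In a strip $|\operatorname{Im}k|\le c/\beta$, the quantity $e^{\beta(\mu-k^2)}$ has nonnegative real part when $(\operatorname{Re}k)^2\le2\mu+2$. Elsewhere in the strip its modulus is at most $e^{-\beta(\operatorname{Re}k)^2/2}$. Thus $G$ is analytic in the strip and bounded there by $C\beta e^{-(\operatorname{Re}k)^2/2}$. Its Fourier transform $\hat G(t)$ and the first $2\nu$ derivatives of $\hat G$ are accordingly bounded by $C\beta e^{-c|t|/\beta}$.

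For $j\ge1$, let $G_j$ be obtained by multiplying $\hat G$ by a smooth even cutoff which equals 1 for $|t|\le jR/2-1$ and vanishes for $|t|\ge jR/2$. Since $R\ge\beta^2$, (B.1) gives

$$\big|\operatorname{Tr}1_x(G-G_j)(\sqrt H)1_x\big|\le e^{-cj\beta}. \tag{B.2}$$

Suppose first that the potential is bounded and the domain is the whole space. Then $G_j(\sqrt H)=(2\pi)^{-1}\int\hat G_j(t)\cos(t\sqrt H)\,dt$. By finite propagation speed, $\cos(t\sqrt H)1_x$ is supported within distance $|t|$ of $x$ and depends only on the potential there.

For a general potential $v$ and domain $\Lambda$, we use the approximants $\min(v,L)+L1_{\Lambda^c}$. As $L\to\infty$, the operators $G_j(\sqrt H)$ converge strongly by monotone convergence of forms [21]. The identities between such operators used below therefore hold in general.

In particular, if the domains and potentials of $H$ and $H'$ agree within distance $jR/2$ of $x$, then

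$$|g_x(H)-g_x(H')|\le2e^{-cj\beta}. \tag{B.3}$$

We write $g_x(\omega)$ when the domain is the whole space. By (B.3), $\log W_\Lambda(\omega)=\sum_{x\in\Lambda}g_x(\omega)+o(V)$.

Let $\omega_X$ be the part of $\omega$ in a finite set of blocks $X$, and define

$$\Phi_{x,X}(\omega)=\sum_{X'\subset X}(-1)^{\#(X\setminus X')}g_x(\omega_{X'}). \tag{B.4}$$

For finite $\omega$, Möbius inversion gives

$$g_x(\omega)=g_x(\omega_{N(x)})+\sum_{X\not\subset N(x)}\Phi_{x,X}(\omega).$$

Let $Y(x,X)$ be a smallest connected set containing $x$ and $X$, chosen covariantly, and let $k$ be its size.

For $|t|\le jR/2$, the operator $\cos(t\sqrt H)$ is the Chebyshev polynomial of degree $j$ in $\cos(t\sqrt H/j)$. As $r\le R/2$, the latter maps functions on a block $x'$ to functions on $N(x')$, in a way which depends only on $\omega_{N(x')}$. We insert $\sum_{x'}1_{x'}$ between successive factors. This expresses $1_x\cos(t\sqrt H)1_x$ as a sum over paths of blocks. Each term depends on $\omega$ only within a connected set of at most $3^\nu j$ blocks containing $x$, and for $j=1$ this set is $N(x)$.

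A term which does not depend on some block of $X$ cancels in (B.4). Hence $G_j$ contributes nothing to $\Phi_{x,X}$ if $3^\nu j<k$, and $G_1$ contributes nothing if $X\not\subset N(x)$. For such $X$ we can therefore apply (B.2) with some $j\ge k/(2\cdot3^\nu)$, obtaining $|\Phi_{x,X}|\le2^ke^{-c\beta k}$.

Let $\tilde\Psi_Y$ be the sum of the $\Phi_{x,X}$ with $X\not\subset N(x)$ and $Y(x,X)=Y$. There are at most $k2^k$ of them, so $|\tilde\Psi_Y|\le e^{-c\beta\#Y}$.

We define $\phi_x=g_x(\omega_{N(x)})$, except when $x$ is correct of type $+$. In that case the Dirichlet operator on $N(x)$ is bounded below by $Ku_0\ge\max J$, so (B.1) and (B.3) give $g_x(\omega_{N(x)})\le e^{-c\beta}$. We then put $\phi_x=0$ and add this small term to $\tilde\Psi_{N(x)}$. On a correct block of type $-$ we have $\phi_x=g_x(\emptyset)=\chi_{\rm F}R^\nu$.

Finally, we obtain $\Psi_Y\ge0$ by adding a constant $e^{-c\beta\#Y}$ to each $\tilde\Psi_Y$, and then reduce $c$. These constants sum to $bV+o(V)$. The sets $Y$ which cross the boundary of $\Lambda$ contribute $o(V)$, and (4.2) follows.

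## C A Bound for the Contour Weights

In this appendix we prove (4.4). Let $\Gamma$ be a finite connected component of the set of incorrect blocks, and let $D$ be the number of defects in it. We first show that

$$\sum_{x\in\Gamma}\phi_x\le\chi_{\rm F}|\Gamma\setminus A|-\kappa D+\#\Gamma. \tag{C.1}$$

The outside blocks touching $\Gamma$ are correct. By the connectivity property quoted in section 4, they have a single type in each component of the complement. Leaving $N(\Gamma)=\bigcup_{x\in\Gamma}N(x)$ unchanged, we give the whole of each component that type. Every block outside $\Gamma$ is now correct, and neither side of (C.1) has changed.

We repeat this configuration periodically, with a period large enough to separate the copies, and take a cube consisting of $L^\nu$ periods. We delete from the cube all blocks of type $+$ outside the copies of $N(\Gamma)$, and apply (2.7) to the remaining region $\Lambda$. The last term of (2.7) is then at most $L^\nu e^{-c\beta}\#\Gamma$, and $D_\Lambda\ge L^\nu D$.

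The left hand side of (2.7) is $\sum_xg_x(H_{\Lambda,\omega})$, which we bound below as follows.

- For $x$ in a copy of $\Gamma$, (B.3) gives $g_x\ge\phi_x-2e^{-c\beta}$.
- For a block of type $-$ at distance $j\ge1$ from the copies of $\Gamma$, counted in steps between touching blocks, all blocks within $j$ steps have type $-$. Then (B.3) gives $g_x\ge\chi_{\rm F}R^\nu-2e^{-cj\beta}$, except for $O(L^{\nu-1})$ blocks near the surface of the cube. There are at most $(2j+1)^\nu L^\nu\#\Gamma$ blocks at distance $j$.
- For all other blocks we use $g_x\ge0$.

The volume terms of the type $-$ blocks outside the copies of $\Gamma$ cancel between the two sides, up to $O(L^{\nu-1})$. Dividing by $L^\nu$ and letting $L\to\infty$ proves (C.1).

If $x$ is incorrect then $N(x)$ contains a defect, and a block containing a defect is itself incorrect. Hence $D\ge3^{-\nu}\#\Gamma$. A cell of $\Gamma$ which touches a full cell outside $\Gamma$ is itself full, so $D$ depends only on $\omega_\Gamma$.

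We integrate the exponential of (C.1) over $\omega_\Gamma$. Half of $\kappa D$ is used in (2.8), and the other half is at least $\kappa\#\Gamma/(2\cdot3^\nu)$. Since $|\lambda-\chi_{\rm F}|R^\nu\le1$, the integral is at most $(a_-e^{-c\beta})^{\#\Gamma}$.

Now let $\#\bar\gamma=k$. There are at most $3^k$ ways to specify the incorrect blocks of $\bar\gamma$ and the types of the others. If $i$ blocks are incorrect, they contribute at most $(a_-e^{-c\beta})^i$. Each correct block contributes at most $\max(a_-,a_+)\le e\,a_-$.

The members of $\mathcal Y$ must cover at least $k-3^\nu i$ blocks, and $e^{\Psi_Y}-1\le2e^{-c\beta\#Y}$. The sum over $\mathcal Y$ is therefore at most

$$e^{-c\beta(k-3^\nu i)_+/2}\prod_{Y\subset\bar\gamma}\left(1+2e^{-c\beta\#Y/2}\right)\le e^{-c\beta(k-3^\nu i)_+/2}\,e^k.$$

Since $i+\tfrac12(k-3^\nu i)_+\ge k/(2\cdot3^\nu)$, multiplying these bounds gives (4.4).
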